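\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\begin{document}

\title{Perfect simplices in a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q_n=[0,1]^n$, and let $\xi_n$ be the least $\sigma$ such that $S\subset Q_n\subset\sigma S$ for some simplex $S$, where the dilation is taken about the centroid of $S$. A simplex $S\subset Q_n$ is called perfect if all vertices of $Q_n$ lie on the boundary of $\xi_nS$. Examples were given by M.~Nevskii and A.~Ukhalov for $n=1,3,5$. We prove that a perfect simplex exists if and only if $n$ is odd, and we describe all perfect simplices in terms of weighted binary trees. For even $n$, the obstruction is the exact inequality
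\begin{align*}
\sigma\geq n+\frac{2}{n+2},
\end{align*}
which holds whenever $S\subset Q_n$ and all vertices of $Q_n$ lie on the boundary of $\sigma S$.
\end{abstract}

\maketitle

\section{Introduction}

A simplex $S\subset\mathbb{R}^n$ is the convex hull of affinely independent points $v_1,\ldots,v_{n+1}$. For $\sigma>0$, we write $\sigma S$ for the image of $S$ under the dilation with ratio $\sigma$ about the centroid of $S$. The absorption index of a simplex $S$ contained in the cube $Q_n=[0,1]^n$, and the minimal absorption index, are
\begin{align*}
\xi(S):=\min\lbrace \sigma\geq 1 \, | \, Q_n\subset\sigma S\rbrace
\qquad\mbox{and}\qquad
\xi_n:=\min_{S\subset Q_n}\xi(S).
\end{align*}
Nevskii showed that $n\leq\xi_n<n+1$, that $\xi_2=1+3\sqrt{5}/5$, and that $\xi_n=n$ when there is a Hadamard matrix of order $n+1$; see \cite{N} and the account in \cite{NU2}. Nevskii and Ukhalov \cite{NU2} added the values $\xi_5=5$ and $\xi_9=9$.

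We say that $Q_n$ is inscribed in a simplex if all $2^n$ vertices of $Q_n$ lie on the boundary of that simplex. Following \cite{NU2}, a simplex $S\subset Q_n$ is called perfect if $Q_n$ is inscribed in $\xi_nS$. Perfect simplices exist for $n=1$ and $n=3$, but not for $n=2$. The main result of \cite{NU2} is a family of perfect simplices in $\mathbb{R}^5$. Their existence in other dimensions was left open there.

We settle this problem in every dimension. The answer depends only on the parity of $n$, and the reason is the following inequality.

\begin{thm}\label{Thm1}
Let $S\subset Q_n$ be a simplex, and suppose that $Q_n$ is inscribed in $\sigma S$. Then
\begin{align}\label{main ineq}
\sigma\geq
\begin{cases}
n & \mbox{if $n$ is odd},\\[2pt]
n+\dfrac{2}{n+2} & \mbox{if $n$ is even}.
\end{cases}
\end{align}
Equality is attained for every $n\geq 1$.
\end{thm}

\begin{rem*}
For odd $n$, inequality (\ref{main ineq}) follows from $\xi_n\geq n$, and the point is that it is attained.
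\end{rem*}

In even dimensions, a smaller absorption index can be achieved if the cube is not required to be inscribed. This leads to our main result.

\begin{thm}\label{Thm2}
There is a perfect simplex in $Q_n$ if and only if $n$ is odd.
\end{thm}

We can also list all perfect simplices. A coordinate tree is a rooted tree with $n$ inner nodes, each having two children, and $n+1$ leaves. The inner nodes are labelled $1,\ldots,n$ and the leaves $1,\ldots,n+1$. For each node other than the root, the set of leaves at or below that node is called a branch. Thus there are $2n$ branches, and any two are nested or disjoint. The children of the inner node $j$ give a pair of sibling branches $B$ and $B'$. As part of the data, we attach the function $x_j$ to one of them and $1-x_j$ to the other, and we denote these functions by $y_B$ and $y_{B'}$. The two branches given by the children of the root are the main branches.

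A weighting of a coordinate tree is a family of numbers $c_{B,i}\geq 0$, one for each branch $B$ and each $i\in B$, such that $\sum_{i\in B}c_{B,i}=1$ for every $B$. It defines the affine functions
\begin{align}\label{tree simplex}
\lambda_i(x)=1-\sum_{B\ni i}c_{B,i}\big(1-y_B(x)\big),\qquad i=1,\ldots,n+1.
\end{align}
We will see that these are always the barycentric coordinates of a simplex in $Q_n$.

\begin{thm}\label{Thm3}
Let $n$ be odd. A simplex is perfect if and only if its barycentric coordinates have the form (\ref{tree simplex}), for a coordinate tree and a weighting with
\begin{align}\label{balance}
\sum_{B\ni i}c_{B,i}=\frac{2n}{n+1}\qquad\mbox{for all}\quad i=1,\ldots,n+1.
\end{align}
A coordinate tree admits such a weighting if and only if its main branches have the same size. Every perfect simplex has volume $1/n!$.
\end{thm}

\begin{rem*}
The perfect simplices belonging to a given tree are parametrized by a convex polytope. For a suitable tree its dimension is $(n-1)(n-3)/4$; see Section 5.
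\end{rem*}

The trees arise as follows. If $Q_n$ is inscribed in a simplex, then the facets of the simplex meet $Q_n$ in $n+1$ faces which together contain all vertices of $Q_n$. In the language of logic, such a cover turns out to be a minimal unsatisfiable formula with $n$ variables and $n+1$ clauses. The structure of these formulas is known from the work of Aharoni and Linial \cite{AL}, Davydov, Davydova and Kleine B\"uning \cite{DDK}, and Kullmann \cite{K}.

Section 2 contains this combinatorial material, with proofs, and our basic constructions. Sections 3, 4 and 5 are devoted to Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm3}, in that order.

\section{Preliminaries}

The barycentric coordinates of a simplex $S$ are the affine functions $\lambda_1,\ldots,\lambda_{n+1}$ with $\lambda_i(v_k)=\delta_{ik}$. They satisfy $\sum_i\lambda_i=1$ and $\sum_i\lambda_i(x)v_i=x$, and any $n$ of their gradients are linearly independent. We have
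\begin{align}\label{dilate}
\sigma S=\lbrace x \, | \, \lambda_i(x)\geq-\tau\ \mbox{ for all } i\rbrace,
\qquad\mbox{where}\quad \sigma=1+(n+1)\tau .
\end{align}

We recall Nevskii's argument for $\xi_n\geq n$; see \cite{N}. Let $S\subset Q_n$, write $\lambda_i(x)=\lambda_i(0)+\sum_jl_{ij}x_j$, and put
\begin{align*}
m_i:=-\min_{Q_n}\lambda_i=\sum_jl_{ij}^--\lambda_i(0),
\qquad
\alpha_j:=\sum_il_{ij}^+=\sum_il_{ij}^- .
\end{align*}
Here $l^{\pm}=\max\lbrace\pm l,0\rbrace$. Note that $m_i\geq0$. The $j$th coordinate $v_{ij}$ of $v_i$ lies in $[0,1]$, so
\begin{align}\label{alpha}
1=\sum_il_{ij}v_{ij}\leq\alpha_j\qquad\mbox{for all } j.
\end{align}
By (\ref{dilate}) and (\ref{alpha}),
\begin{align}\label{xi}
\xi(S)=1+(n+1)\max_im_i\geq1+\sum_im_i=\sum_j\alpha_j\geq n .
\end{align}

Next we consider covers of the cube. A face of $Q_n$ is obtained by fixing some of the coordinates at $0$ or $1$. For a family $\mathcal{G}$ of faces, let $\mathrm{fix}(\mathcal{G})$ be the set of coordinates fixed by at least one member. We call $\mathcal{G}$ a cover if its union contains every vertex of $Q_n$. A cover is irredundant if no proper subfamily is a cover. The following fact is known as Tarsi's lemma \cite{AL}.

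\begin{lem}\label{Tarsi}
Every irredundant cover $\mathcal{G}$ satisfies $|\mathcal{G}|>|\mathrm{fix}(\mathcal{G})|$.
\end{lem}

\begin{proof}
For $\mathcal{A}\subset\mathcal{G}$, let $\delta(\mathcal{A})=|\mathcal{A}|-|\mathrm{fix}(\mathcal{A})|$. Suppose that $\delta$ attains its maximum at a proper subfamily $\mathcal{A}$. Then
\begin{align*}
|\mathrm{fix}(\mathcal{C})\setminus\mathrm{fix}(\mathcal{A})|\geq|\mathcal{C}|
\qquad\mbox{for all}\quad \mathcal{C}\subset\mathcal{G}\setminus\mathcal{A}.
\end{align*}
By Hall's marriage theorem, we can assign to each face in $\mathcal{G}\setminus\mathcal{A}$ a coordinate which it fixes, so that these coordinates are distinct and lie outside $\mathrm{fix}(\mathcal{A})$. Take a vertex not covered by $\mathcal{A}$, and reset each assigned coordinate so as to avoid the corresponding face. The resulting vertex is not covered by $\mathcal{G}$, which is impossible. Hence $\mathcal{G}$ is the only maximizer, and $\delta(\mathcal{G})>\delta(\emptyset)=0$.
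\end{proof}

Given a coordinate tree, define the faces
\begin{align*}
F_i:=\lbrace x\in Q_n \, | \, y_B(x)=0\ \mbox{ for every branch } B\ni i\rbrace,\qquad i=1,\ldots,n+1.
\end{align*}
They form a cover. Indeed, given a vertex $x$, start at the root and always pass to the child whose branch has $y_B(x)=0$. This path ends at a leaf $i$ with $x\in F_i$. The next lemma is a version of the structure theorem in \cite{AL,DDK,K}.

\begin{lem}\label{tree lemma}
Let $G_1,\ldots,G_{n+1}$ be faces forming a cover of $Q_n$. Suppose that, for every $k\leq n$, any $k$ of them together fix at least $k$ coordinates. Then there is a coordinate tree such that $F_i\subset G_i$ for all $i$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$, the cube is a point and the tree is a single leaf.

Let $n\geq1$. The hypothesis on fixed coordinates is preserved when a face is replaced by a smaller one. We may therefore assume that no $G_i$ can be replaced by a proper subface without destroying the cover. By Lemma \ref{Tarsi} and the hypothesis, the cover is irredundant.

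By the hypothesis with $k=n$, each coordinate is fixed by some face. In fact, both values occur. If no $G_i$ were contained in the facet $\lbrace x_j=\epsilon\rbrace$, then the faces which do not fix $x_j$ would cover this facet, and hence the whole cube, contrary to irredundancy.

Choose a coordinate $x_j$ which is fixed by the smallest number of faces. Let $H$ be either of the facets $\lbrace x_j=0\rbrace$ and $\lbrace x_j=1\rbrace$, and let $H'$ be the other one. The non-empty sets $G_i\cap H$ form a cover of the $(n-1)$-dimensional cube $H$. This cover is irredundant: if $G_i\cap H$ were not needed, then $G_i$ could be discarded or replaced by $G_i\cap H'$. Moreover, every coordinate $x_l$ with $l\neq j$ is fixed by a face which meets $H$. Otherwise all faces fixing $x_l$ would lie in $H'$, and since some face lies in $H$, fewer faces would fix $x_l$ than $x_j$. By Lemma \ref{Tarsi}, at least $n$ of the faces meet $H$. Thus exactly one face lies in $H'$.

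It follows that exactly two faces fix $x_j$. Writing $x_j$ as the last coordinate, we have
\begin{align*}
G_a=G_a'\times\lbrace0\rbrace,\qquad G_b=G_b'\times\lbrace1\rbrace,\qquad
G_i=G_i'\times[0,1]\quad\mbox{for } i\neq a,b,
\end{align*}
with faces $G_1',\ldots,G_{n+1}'$ of $Q_{n-1}$. By irredundancy, some vertices of $Q_{n-1}$ are missed by all $G_i'$ with $i\neq a,b$. Every such vertex lies in $G':=G_a'\cap G_b'$. Therefore $G'$ and the $G_i'$, $i\neq a,b$, form a cover of $Q_{n-1}$ by $n$ faces.

This cover satisfies the hypothesis of the lemma. That is clear for subfamilies not containing $G'$. A subfamily of size $k\leq n-1$ containing $G'$ comes from $k+1$ of the original faces, and these fix at least $k$ coordinates besides $x_j$. Take the tree given by the induction hypothesis. Replace the leaf belonging to $G'$ by an inner node $j$ with leaves $a$ and $b$, and put $y_{\lbrace a\rbrace}=x_j$ and $y_{\lbrace b\rbrace}=1-x_j$. The new tree has $F_i\subset G_i$ for all $i$.
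\end{proof}

For numbers $c_{B,i}$ and a set $A\subset B$, we abbreviate $c_B(A):=\sum_{i\in A}c_{B,i}$. Observe that the branches properly contained in a branch $A$ form $|A|-1$ sibling pairs.

\begin{prop}\label{structure}
Let $S\subset Q_n$ be a simplex such that $Q_n$ is inscribed in $\sigma S$, where $\sigma=1+(n+1)\tau$. Then there are a coordinate tree and numbers $c_{B,i}\geq0$ such that
\begin{align}\label{representation}
\lambda_i+\tau=\sum_{B\ni i}c_{B,i}\,y_B\qquad\mbox{for all } i.
\end{align}
If $B$ and $B'$ are the sibling branches at the inner node $j$, then $c_B(B)=c_{B'}(B')=\alpha_j$.
\end{prop}

\begin{proof}
By (\ref{dilate}), the functions $\lambda_i+\tau$ are non-negative on $Q_n$, and the sets
\begin{align*}
G_i:=\lbrace x\in Q_n \, | \, \lambda_i(x)+\tau=0\rbrace
\end{align*}
together contain all vertices of $Q_n$. If $G_i$ is non-empty, then it is a face, and it fixes precisely those $x_j$ for which $l_{ij}\neq0$. Any $k\leq n$ of the gradients of the $\lambda_i$ are linearly independent, so any $k\leq n$ of the non-empty $G_i$ fix at least $k$ coordinates. By Lemma \ref{Tarsi}, an irredundant subcover must have $n+1$ members. In particular, all $G_i$ are non-empty, and Lemma \ref{tree lemma} gives a coordinate tree with $F_i\subset G_i$.

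The affine function $\lambda_i+\tau$ vanishes on $F_i$, so it is a linear combination of the $y_B$ with $B\ni i$. These functions involve distinct coordinates, and $\lambda_i+\tau\geq0$ on $Q_n$. Hence the coefficients are non-negative, which proves (\ref{representation}). Finally, if $y_B=x_j$, then $l_{ij}=c_{B,i}$ for $i\in B$, $l_{ij}=-c_{B',i}$ for $i\in B'$, and $l_{ij}=0$ otherwise. This gives the last assertion.
\end{proof}

We now go in the opposite direction, from trees to simplices.

\begin{prop}\label{construction}
Fix a coordinate tree with $n\geq1$ inner nodes.
\begin{enumerate}
\item[(a)] For every weighting, the functions (\ref{tree simplex}) are the barycentric coordinates of a simplex $S\subset Q_n$. The function $\lambda_i$ attains its minimum over $Q_n$ at every point of $F_i$, and
\begin{align}\label{m}
m_i=\sum_{B\ni i}c_{B,i}-1 .
\end{align}
\item[(b)] There is a weighting with positive entries for which $m_i=1-1/h_i$, where $h_i$ is the size of the main branch containing $i$.
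\end{enumerate}
\end{prop}

\begin{proof}
(a) Since $y_B+y_{B'}=1$ for each of the $n$ sibling pairs,
\begin{align*}
\sum_i\lambda_i=n+1-\sum_B(1-y_B)=1 .
\end{align*}
In the same way, summing (\ref{tree simplex}) over a branch $A$ gives
\begin{align*}
\sum_{i\in A}\lambda_i=|A|-(|A|-1)-(1-y_A)-\sum_{B\supsetneq A}c_B(A)(1-y_B),
\end{align*}
that is,
\begin{align}\label{recursion}
y_A=\sum_{i\in A}\lambda_i+\sum_{B\supsetneq A}c_B(A)\,y_{B'} .
\end{align}
The branches $B'$ on the right are closer to the root than $A$. Thus (\ref{recursion}) determines all $y_A(x)$, and so $x$ itself, from the values $\lambda_i(x)$. Therefore $x\mapsto(\lambda_1(x),\ldots,\lambda_{n+1}(x))$ is an affine bijection onto the hyperplane where the coordinates sum to $1$, and the $\lambda_i$ are the barycentric coordinates of a simplex $S$.

If $x\in S$, then all $\lambda_i(x)\geq0$. Induction from the root in (\ref{recursion}) gives $y_A(x)\geq0$ for every branch $A$, which means that $x\in Q_n$. The statements about the minimum of $\lambda_i$ are immediate from (\ref{tree simplex}).

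(b) Consider a main branch of size $h$. For each branch $A$ properly contained in it, with sibling $A'$, put
\begin{align*}
p_A:=\frac{h-|A|}{2h-|A\cup A'|}>0 .
\end{align*}
Then $p_A+p_{A'}=1$. For branches $B$ contained in this main branch and $i\in B$, define
\begin{align*}
c_{B,i}:=\prod_{A:\ i\in A\subsetneq B}p_A ,
\end{align*}
the empty product being $1$. Then $c_B(B)=1$, and $c_B(A)=p_A\,c_B(A\cup A')$ for all branches $A\subsetneq B$. We claim that
\begin{align}\label{flow}
\sum_{B\supset A}c_B(A)=2-\frac{|A|}{h},
\end{align}
where the sum includes $B=A$. This holds for the main branch. If it holds for $A\cup A'$, then the left side of (\ref{flow}) equals
\begin{align*}
1+p_A\left(2-\frac{|A\cup A'|}{h}\right)=1+\frac{h-|A|}{h},
\end{align*}
as claimed. Do this for both main branches, take $A=\lbrace i\rbrace$ in (\ref{flow}), and use (\ref{m}).
\end{proof}

Our last tool replaces each vertex of a low-dimensional simplex by a group of vertices. Say that a simplex $S\subset Q_n$ has the covering property if, at every vertex of $Q_n$, at least one $\lambda_i$ takes its minimal value $-m_i$. The simplices of Proposition \ref{construction} have this property, because the $F_i$ form a cover. If $S$ has the covering property and all $m_i$ are equal, then $Q_n$ is inscribed in $\xi(S)S$, by (\ref{dilate}) and (\ref{xi}).

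\begin{prop}\label{substitution}
Let $S_0\subset Q_k$ be a simplex with barycentric coordinates $\mu_1,\ldots,\mu_{k+1}$, and let $M_a=-\min_{Q_k}\mu_a$. Let $s_1,\ldots,s_{k+1}$ be positive integers with sum $n+1$. Then there is a simplex $S\subset Q_n$ whose vertices are divided into groups of sizes $s_1,\ldots,s_{k+1}$ so that
\begin{align}\label{groups}
m_i=1-\frac{1-M_a}{s_a}\qquad\mbox{for all $i$ in the $a$th group.}
\end{align}
If $S_0$ has the covering property, then so does $S$.
\end{prop}

\begin{proof}
Write the points of $\mathbb{R}^n$ as $(x,z_1,\ldots,z_{k+1})$, with $x\in\mathbb{R}^k$ and $z_a\in\mathbb{R}^{s_a-1}$. If $s_a=1$, the $a$th group consists of the single function $\mu_a(x)$.

Suppose $s_a\geq2$, and denote the right side of (\ref{groups}) by $\theta_a$. Apply Proposition \ref{construction}(b) to any coordinate tree with $s_a$ leaves. We get a simplex in $Q_{s_a-1}$ with the covering property, whose barycentric coordinates $\lambda_i'$ have minima $-m_i'$ satisfying
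\begin{align*}
m_i'\leq1-\frac{1}{s_a}\leq\theta_a\qquad\mbox{and}\qquad\sum_im_i'=s_a-2 .
\end{align*}
The numbers $w_i:=(\theta_a-m_i')/(1+M_a)$ are therefore non-negative and sum to $1$. Let the $a$th group consist of the functions
\begin{align*}
\lambda_i:=\lambda_i'(z_a)-w_i\big(1-\mu_a(x)\big).
\end{align*}

The functions in the $a$th group sum to $\mu_a(x)$, so all $n+1$ functions sum to $1$. Their values determine $x$, and then each $z_a$. Hence they are the barycentric coordinates of a simplex $S$. At a point of $S$, all $\mu_a(x)\geq0$, so $x\in S_0\subset Q_k$ and all $\mu_a(x)\leq1$. It follows that all $\lambda_i'(z_a)\geq0$, and so $z_a\in Q_{s_a-1}$. Thus $S\subset Q_n$.

The two terms of $\lambda_i$ depend on disjoint sets of variables, which gives
\begin{align*}
m_i=m_i'+w_i(1+M_a)=\theta_a .
\end{align*}
Finally, suppose $S_0$ has the covering property, and consider a vertex of $Q_n$. Choose $a$ with $\mu_a(x)=-M_a$. If $s_a=1$, we are done. Otherwise, choose $i$ in the $a$th group with $\lambda_i'(z_a)=-m_i'$. Then $\lambda_i=-m_i$ at this vertex.
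\end{proof}

\section{Dilates in Which the Cube Is Inscribed}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Write $\sigma=1+(n+1)\tau$, and take the coordinate tree and the numbers $c_{B,i}$ from Proposition \ref{structure}. Let $A$ be a main branch with
\begin{align*}
h:=|A|\geq\frac{n+1}{2}.
\end{align*}
Sum (\ref{representation}) over $i\in A$. The branches which meet $A$ are $A$ itself and the $h-1$ sibling pairs inside it. The pair at the inner node $j$ contributes $\alpha_jx_j+\alpha_j(1-x_j)=\alpha_j$, which is at least $1$ by (\ref{alpha}). Therefore
\begin{align*}
\sum_{i\in A}\lambda_i(x)+h\tau\geq c_A(A)\,y_A(x)+h-1\geq h-1\qquad\mbox{for all } x\in Q_n .
\end{align*}
Take $x=v_k$ with $k\notin A$. This point lies in $Q_n$, and all $\lambda_i$ with $i\in A$ vanish there. We obtain $\tau\geq1-1/h$, so
\begin{align*}
\sigma\geq n+2-\frac{n+1}{h}.
\end{align*}
The right side is at least $n$. If $n$ is even, then $h\geq(n+2)/2$ because $h$ is an integer, and
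\begin{align*}
\sigma\geq n+2-\frac{2(n+1)}{n+2}=n+\frac{2}{n+2}.
\end{align*}
This proves (\ref{main ineq}).

It remains to give examples with equality. If $n$ is odd, apply Proposition \ref{construction}(b) to a tree whose main branches both have size $(n+1)/2$. The resulting simplex $S\subset Q_n$ has the covering property, and $m_i=1-2/(n+1)$ for all $i$. Thus $\xi(S)=n$, and $Q_n$ is inscribed in $nS$.

If $n$ is even, let
\begin{align*}
S_0=[0,t]\subset Q_1,\qquad t=\frac{n+2}{n+4}.
\end{align*}
Its barycentric coordinates $\mu_1=x/t$ and $\mu_2=1-x/t$ attain their minima at $0$ and $1$, respectively. So $S_0$ has the covering property, with $M_1=0$ and $M_2=2/(n+2)$. Apply Proposition \ref{substitution} with $s_1=(n+2)/2$ and $s_2=n/2$. We get a simplex $S\subset Q_n$ with the covering property and with $m_i=1-2/(n+2)$ for all $i$. Hence $Q_n$ is inscribed in $\sigma S$ for
\begin{align*}
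\sigma=1+(n+1)\left(1-\frac{2}{n+2}\right)=n+\frac{2}{n+2}.
\end{align*}
\end{proof}

\section{Existence of Perfect Simplices}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $n$ be odd. By Theorem \ref{Thm1}, there is a simplex $S\subset Q_n$ such that $Q_n$ is inscribed in $nS$. Together with (\ref{xi}), this shows that $\xi_n=n$ and that $S$ is perfect.

Let $n$ be even. If $Q_n$ contained a perfect simplex, then Theorem \ref{Thm1} would give $\xi_n\geq n+2/(n+2)$. It is therefore enough to prove that
\begin{align}\label{strict}
\xi_n<n+\frac{2}{n+2}.
\end{align}

For $0<t<1$, consider the triangle $S_0\subset Q_2$ with vertices $(0,0)$, $(1,t)$ and $(t,1)$. Its barycentric coordinates are
\begin{align*}
\mu_1=1-\frac{x_1+x_2}{1+t},\qquad
\mu_2=\frac{x_1-tx_2}{1-t^2},\qquad
\mu_3=\frac{x_2-tx_1}{1-t^2},
\end{align*}
and so
\begin{align*}
M_1=\frac{1-t}{1+t},\qquad M_2=M_3=\frac{t}{1-t^2}.
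\end{align*}
Apply Proposition \ref{substitution} with $s_1=1$ and $s_2=s_3=n/2$. By (\ref{groups}), the numbers $m_i$ of the resulting simplex $S\subset Q_n$ are all equal if
\begin{align*}
\frac{2t}{1+t}=\frac{2}{n}\cdot\frac{1-t-t^2}{1-t^2},
\end{align*}
or equivalently
\begin{align}\label{quadratic}
(n-1)t^2-(n+1)t+1=0 .
\end{align}
The left side of (\ref{quadratic}) equals $1$ at $t=0$ and $-1/n^2$ at $t=1/n$, so it has a root $t\in(0,1/n)$. For this $t$, formulas (\ref{xi}) and (\ref{groups}) give
\begin{align}\label{even bound}
\xi_n\leq\xi(S)=1+\sum_im_i=n-1+M_1+M_2+M_3=n+\frac{2t^2}{1-t^2}.
\end{align}
Thus (\ref{strict}) holds provided that $t^2<1/(n+3)$. For $n\geq4$, this follows from $t<1/n$. For $n=2$, we have $t=(3-\sqrt{5})/2<2/5$, and so $t^2<1/5$.
\end{proof}

\begin{rem*}
For $n=2$, the right side of (\ref{even bound}) is the exact value $1+3\sqrt{5}/5$. For $n=4$, it is the upper bound $(19+5\sqrt{13})/9$ of Nevskii and Ukhalov \cite{NU1}. Our argument does not require the exact value of $\xi_n$ for even $n$, and we do not claim that (\ref{even bound}) is optimal in general.
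\end{rem*}

\section{Classification of Perfect Simplices}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Recall from Section 4 that $\xi_n=n$ for odd $n$, and put $\tau=(n-1)/(n+1)$.

Suppose a weighting satisfies (\ref{balance}). By Proposition \ref{construction}(a), it defines a simplex $S\subset Q_n$ with the covering property and with $m_i=\tau$ for all $i$. Thus $Q_n$ is inscribed in $nS$, and $S$ is perfect.

Conversely, let $S$ be perfect. Then $\xi(S)=n$, so (\ref{alpha}) and (\ref{xi}) force $\alpha_j=1$ for all $j$. The numbers $c_{B,i}$ from Proposition \ref{structure} therefore form a weighting. Evaluating (\ref{representation}) at the point $v_i\in Q_n$, we get
\begin{align*}
\frac{2n}{n+1}=1+\tau\leq\sum_{B\ni i}c_{B,i}\qquad\mbox{for all } i.
\end{align*}
When summed over $i$, both sides give $2n$, since there are $2n$ branches. Hence each of these inequalities is an equality, which is (\ref{balance}). Substituting it into (\ref{representation}) yields (\ref{tree simplex}).

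Next we determine which trees occur. If the main branches have the same size, then the weighting of Proposition \ref{construction}(b) satisfies (\ref{balance}). In the other direction, sum (\ref{balance}) over a main branch $A$. There are $2|A|-1$ branches contained in $A$, so
\begin{align*}
2|A|-1=\frac{2n}{n+1}\,|A| ,
\end{align*}
and $|A|=(n+1)/2$.

Finally, we compute the volume. Let $A_j$ be the branch with $y_{A_j}=x_j$, and define the affine map $\Gamma=(\Gamma_1,\ldots,\Gamma_n)$ by
\begin{align*}
\Gamma_j(x)=\sum_{i\in A_j}\lambda_i(x).
\end{align*}
By (\ref{recursion}), the difference $\Gamma_j(x)-x_j$ depends only on the coordinates belonging to ancestors of the node $j$. So the linear part of $\Gamma$ is triangular with ones on the diagonal, in a suitable order of the coordinates, and $\Gamma$ preserves volume.

The functions $1,\Gamma_1,\ldots,\Gamma_n$ are integer combinations of $\lambda_1,\ldots,\lambda_{n+1}$. Conversely, the sum of the $\lambda_i$ over any branch is an integer combination of $1,\Gamma_1,\ldots,\Gamma_n$. This follows by induction from the root, because the sum over the sibling $A_j'$ is the sum over $A_j\cup A_j'$ minus $\Gamma_j$. In particular, it holds for each $\lambda_i$. Therefore $(\lambda_1,\ldots,\lambda_n)$ is obtained from $\Gamma$ by an affine map with determinant $\pm1$. It follows that $S$ has the same volume as its image
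\begin{align*}
\lbrace u\in\mathbb{R}^n \, | \, u_1,\ldots,u_n\geq0,\ u_1+\cdots+u_n\leq1\rbrace
\end{align*}
under $(\lambda_1,\ldots,\lambda_n)$, namely $1/n!$.
\end{proof}

\begin{rem*}
Fix a tree whose main branches both have size $h=(n+1)/2$. A weighting satisfying (\ref{balance}) is a non-negative function, with prescribed sums at all vertices, on the edges of the bipartite graph joining each branch to its elements. This graph has $3n+1$ vertices and two components, so the constraints have rank $3n-1$. By Proposition \ref{construction}(b), there is a positive solution. The weightings thus form a polytope of dimension
\begin{align*}
\sum_B|B|-3n+1 .
\end{align*}
If every inner node other than the root has a leaf among its children, then $\sum_B|B|=h^2+3h-2$, and the dimension is $(h-1)(h-2)=(n-1)(n-3)/4$.
\end{rem*}

\begin{rem*}
When $n+1$ is a power of two, there is a particularly simple example. Take the complete binary tree and the weighting of Proposition \ref{construction}(b), in which all $p_A=1/2$. By (\ref{recursion}), the $j$th coordinate of $v_i$ is $1$ if $i\in A_j$, is $0$ if $i\in A_j'$, and is $1/2$ otherwise.
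\end{rem*}

\end{document}
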